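\documentclass[aps,pra,notitlepage,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\osn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Quantifying fermionic entanglement at all temperatures from coherent currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quenches to non-interacting dynamics let quantum gas microscopes measure the covariance matrix of lattice fermions. However, the entanglement bound that has been drawn from these data vanishes above a threshold temperature, and a recent sharp bound covers only a single copy of two modes per party. In this work, we prove that the entanglement cost of every fermionic state is at least a constant times $\sum_j\sigma_j^2\ln(1/\sigma_j)$, where the $\sigma_j$ are the singular values of the covariance block that connects the two parties. No bound based on this block can exceed ours by more than a factor of $18$. A certificate for the bonds crossing a cut needs one quench and a number of images independent of the system size. We also prove a matching upper bound for thermal states. Together, the two show that the entanglement cost of the Fermi--Hubbard model at high temperature is of order $(\beta J)^2\ln(1/\beta J)$ per boundary bond in any dimension, which exceeds the mutual information by a diverging factor.
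\end{abstract}
\maketitle

Fermionic atoms in optical lattices realize the Hubbard model in regimes that strain numerical methods, and quantum gas microscopes image them site by site. A basic question about such a simulator is how much entanglement its state contains. Gluza and Eisert \cite{GE} answered it in two steps. Images taken after quenches to non-interacting dynamics are used to recover the covariance matrix $\Gamma$, and $\Gamma$ in turn gives a lower bound on the \emph{entanglement cost} of any interacting state.

The first step has since been refined in several directions \cite{Naldesi,Denzler,Kiser}. The second has proved harder. The bound of Ref.~\cite{GE} is the coherent information of the Gaussian state with the same $\Gamma$, and it is positive only at low temperatures. Fermionic entanglement itself has no such threshold \cite{ShapourianRyu,Parez}, and currents across a cut bound the distance to the separable states \cite{NegariSalek}. These statements concern one copy, however, whereas the cost refers to many copies prepared jointly.

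For fermions the difference matters. Salek \emph{et al.}~\cite{Salek} found a two-mode state of which two copies are as cheap to form as one. They determined its cost exactly, and solved the one- and two-copy problems for its noisy version. Adesso \cite{Adesso} showed that non-Gaussian preparations can beat Gaussian ones, which closes the route available for bosons. He also proved a sharp bound on the entanglement of formation from second moments, for two modes per party. That bound does not control the cost, which involves arbitrarily many modes.

Here we give a bound for any number of modes, and hence for the cost. It is positive whenever any current crosses the cut, it grows with the size of the boundary, and it is optimal up to a universal constant. We then use it to determine the order of the entanglement cost of interacting thermal states.

\emph{Setting.} We consider finitely many fermionic modes $f_x$, divided between two parties $A$ and $B$. All states commute with the total parity, and logarithms are natural. The covariance matrix is $\Gamma_{x,y}=\langle f_x^\dagger f_y\rangle$. Its block $\Gamma_{AB}$, with $x\in A$ and $y\in B$, collects the coherent currents across the cut. The singular values $\sigma_j$ of this block lie in $[0,1/2]$.

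The entanglement of formation and the entanglement cost \cite{HHT,Banuls,Salek} are
\begin{equation}
E_F(\varrho)=\inf\sum_i p_i\,S\big((\psi_i)_A\big),\qquad
E_C(\varrho)=\lim_{N\to\infty}\frac1N E_F(\varrho^{\otimes N}).
\end{equation}
The infimum runs over all decompositions of $\varrho$ into pure states of definite parity, Gaussian or not. Copies are composed as fermionic systems. Ref.~\cite{GE} evaluates the cost after mapping to qubits. The two conventions agree for states with a fixed atom number, and in general our lower bounds carry over to qubits with a loss of at most $\ln2$ in total (see the appendix).

A benchmark is set by one atom shared between two modes,
\begin{equation}
\big(\sqrt{1-p}\,a^\dagger+\sqrt p\,b^\dagger\big)\ket{\emptyset},\qquad
\sigma=\langle a^\dagger b\rangle=\sqrt{p(1-p)}.
\label{eq:pair}
\end{equation}
Its entanglement is $\eta(\sigma):=-p\ln p-(1-p)\ln(1-p)$, which behaves as $\sigma^2\ln\sigma^{-2}$ for small $\sigma$.

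\emph{Bounding the entanglement cost by coherent currents.} For $0<\sigma\le1/2$ we define
\begin{equation}
\Lambda(\sigma)=\min\Big\{\ln\frac1{2\sigma^2},\ \sigma^{-1/5}\Big\},\qquad
g(\sigma)=\frac27\,\sigma^2\Lambda(\sigma),
\end{equation}
and we set $g(0)=0$.

\begin{theorem}\label{thm:main}
Every state $\varrho$ of any number of modes satisfies
\begin{equation}
E_C(\varrho)\ \ge\ \sum_j g(\sigma_j)\ \ge\ \frac1{18}\sum_j\eta(\sigma_j).
\label{eq:main}
\end{equation}
Conversely, there is a pure Gaussian state with the same block $\Gamma_{AB}$ and with $E_C=\sum_j\eta(\sigma_j)$.
\end{theorem}

Thus Eq.~\eqref{eq:main} is within a factor of $18$ of the best bound that can be inferred from $\Gamma_{AB}$. For weak currents the factor tends to $7/2$. The theorem follows from a linear witness. For any orthonormal modes $a_j$ in $A$ and $b_j$ in $B$, and any trial values $\sigma_j\in(0,1/2]$,
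\begin{equation}
E_C(\varrho)\ \ge\ \sum_j\sigma_j\Lambda(\sigma_j)\Big(0.528\,\re\langle a_j^\dagger b_j\rangle-0.242\,\sigma_j\Big).
\label{eq:linear}
\end{equation}

The proof has three parts. Firstly, the entanglement of a pure state is at least the mutual information that survives when $A$ is made sufficiently noisy. Secondly, this mutual information is an integral over the noise strength of what $B$ reveals about each Majorana operator of $A$, beyond what $A$ already reveals. Thirdly, the anti-commutation relations force the noisy system $A$ to be a poor predictor of its own Majorana operators, whatever its state. This last fact lets the contributions of different modes add up.

The argument also covers pairing correlations. For the noisy state $(1+it\gamma\tilde\gamma)/4$ of Ref.~\cite{Salek}, where $\gamma$ and $\tilde\gamma$ are Majorana operators of $A$ and $B$ and $0<t\le1$, it places the cost between $g(t/2)/2$ and $\eta(t/2)$.

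\emph{Read-out from a single quench.} Theorem~\ref{thm:main} can be applied to the output of any of the schemes in Refs.~\cite{GE,Naldesi,Denzler,Kiser}. Because Eq.~\eqref{eq:linear} is linear, much less data also gives a certificate. Let $(a_j,b_j)$, $j=1,\dots,n$, be the modes on the bonds crossing a flat cut, and let $\bar\sigma=n^{-1}\sum_j\re\langle a_j^\dagger b_j\rangle$. Equal trial values give
\begin{equation}
E_C(\varrho)\ge n\,g(\sigma)\qquad\text{for all }0<\sigma\le\bar\sigma.
\label{eq:bonds}
\end{equation}
The mean $\bar\sigma$ is measured by the double-well technique of Refs.~\cite{Kessler,Impertro}:
\begin{itemize}
\item[(a)] Prepare the state.
\item[(b)] Quench to $J'\sum_j(a_j^\dagger b_j+b_j^\dagger a_j+a_j^\dagger a_j-b_j^\dagger b_j)$ for a time $\pi/(2\sqrt2J')$.
\item[(c)] Record the imbalance $(2n)^{-1}\sum_j(a_j^\dagger a_j-b_j^\dagger b_j)$.
\end{itemize}
Step (b) applies a Hadamard transformation to each pair of modes. The recorded value therefore has mean $\bar\sigma$, and it lies in $[-1/2,1/2]$. By Hoeffding's inequality, the average of $M$ independent images minus $\sqrt{\ln(1/\delta)/(2M)}$ is at most $\bar\sigma$ with probability at least $1-\delta$. Whenever this number is positive, it can be inserted into Eq.~\eqref{eq:bonds}.

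\emph{Entanglement cost at high temperatures.} We now consider Gibbs states $\varrho_\beta$ of
\begin{equation}
H=H_A+H_B+V,\qquad V=-J\sum_{j=1}^n(a_j^\dagger b_j+b_j^\dagger a_j),\qquad J>0,
\label{eq:H}
\end{equation}
where $H_A$ and $H_B$ are arbitrary parity-preserving Hamiltonians of the two parties. An example is the Fermi--Hubbard model on a box in $\mathbb Z^D$ with a flat cut, with interaction $U$ and chemical potential $\mu$. There, $n$ is twice the number of cut bonds.

\begin{theorem}\label{thm:thermal}
Let $\kappa=\beta J$.
(i) For every Hamiltonian \eqref{eq:H} and every $0<\beta<\infty$, we have $E_C(\varrho_\beta)>0$.
(ii) For every Hamiltonian \eqref{eq:H} and $0<\kappa<1$,
\begin{equation}
E_C(\varrho_\beta)\le\frac e2\,n\kappa^2\ln\frac e{\kappa^2}.
\label{eq:upper}
\end{equation}
(iii) For the Fermi--Hubbard model there is a $\beta_0>0$, depending only on $D,J,U,\mu$, such that for $0<\beta\le\beta_0$ and every system size
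\begin{equation}
E_C(\varrho_\beta)\ge\frac1{60}\,n\kappa^2\ln\frac1{\kappa^2}.
\label{eq:lower}
\end{equation}
\end{theorem}

The cost of these interacting states thus obeys a two-sided area law, and the measured currents certify a constant fraction of it. For comparison, the mutual information is at most $-\beta\langle V\rangle$ \cite{Wolf}, which here equals $n\kappa^2(1/2+O(\beta))$. The coherent information, the squashed entanglement and the relative entropy of entanglement never exceed the mutual information. None of them can therefore reproduce Eq.~\eqref{eq:lower}, even when evaluated on the full density matrix.

\emph{Outlook.} We have determined, up to a constant factor, how much entanglement cost the currents across a cut guarantee. The constants are not optimized, and the logarithm overtakes the mutual information only for very weak currents. At low temperatures the bound of Ref.~\cite{GE} can be the larger one, and unlike ours it also applies to the distillable entanglement. Two questions remain open. One is whether Eq.~\eqref{eq:main} holds with $1/18$ replaced by $1$, as the two-mode result of Ref.~\cite{Adesso} suggests. The other is how much can be gained from the local blocks of $\Gamma$.

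\appendix
\section*{Appendix}
Section~\ref{sec:pure} proves an entropy inequality for pure states. Section~\ref{sec:cost} derives Theorem~\ref{thm:main} from it and compares the fermionic and qubit conventions. Section~\ref{sec:thermal} proves Theorem~\ref{thm:thermal}.

Throughout, we use a Jordan--Wigner ordering with $A$ first. An operator $O$ of $A$ then acts as $O\otimes1$. An odd operator $R$ of $B$ acts as $P_A\otimes\check R$, where $P_A$ is the parity of $A$. For a density matrix $\omega$ we write $\omega(X)=\tr\omega X$.

\section{An entropy inequality for pure states}\label{sec:pure}

\begin{proposition}
Let $\psi$ be a unit vector of definite parity. Let $\gamma_1,\dots,\gamma_K$ and $\tilde\gamma_1,\dots,\tilde\gamma_K$ be mutually anti-commuting Majorana operators of $A$ and $B$, respectively. For all $\sigma_k\in(0,1/2]$,
\begin{equation}
S(\psi_A)\ge\sum_{k=1}^K\sigma_k\Lambda(\sigma_k)\Big(0.132\,|\langle i\gamma_k\tilde\gamma_k\rangle|-0.121\,\sigma_k\Big).
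\label{eq:prop}
\end{equation}
\end{proposition}

Differentiating entropies along a noise semigroup is the method behind quantum entropy power inequalities \cite{KS,DPT}. We use the fermionic Ornstein--Uhlenbeck semigroup \cite{CL} and a resolvent representation of the type given in Ref.~\cite{LR}. The additional ingredients are the lemma of Section~\ref{sec:lemma} and the test operators of Section~\ref{sec:gain}.

\subsection{Adding noise}

Extend the $\gamma_k$ to a full set $\gamma_1,\dots,\gamma_m$ of Majorana operators of $A$, and let $\gamma_T$ be the ordered product over $T\subseteq\{1,\dots,m\}$. For $0\le z<1$, define the linear map
\begin{equation}
\Phi_z(\gamma_TR)=z^{|T|}\gamma_TR\qquad\text{for all operators $R$ of $B$.}
\end{equation}
On even operators, $\Phi_z$ is the composition of the channels $X\mapsto\frac{1+z}2X+\frac{1-z}2\gamma_kX\gamma_k$. We set
\begin{equation}
w=z^2,\qquad\rho=\Phi_z(\ket\psi\bra\psi),\qquad I(w)=S(\rho_A)+S(\rho_B)-S(\rho).
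\end{equation}
Then $\rho(X)=\bra\psi\Phi_z(X)\ket\psi$, $\rho_B=\psi_B$ and $I(0)=0$. We restrict the Hilbert space of $B$ to the support of $\psi_B$. Both $\rho$ and $\rho_A$ are then positive definite.

Mix $A$ with maximally mixed auxiliary modes on balanced beam splitters. Each of the two outputs $A_1$ and $A_2$ shares the state $\Phi_{1/\sqrt2}(\ket\psi\bra\psi)$ with $B$. Strong subadditivity for fermions \cite{AM}, applied to a purification of definite parity, gives $S(A_1B)+S(A_2B)\ge S(A_1)+S(A_2)$. This says that $I(1/2)\le S(\psi_B)$. By data processing,
\begin{equation}
S(\psi_A)\ge I(1/2)\ge I(1/3).
\label{eq:SI}
\end{equation}

Since $z\,\partial_z\rho=\frac12\sum_k(\rho-\gamma_k\rho\gamma_k)$, we have
\begin{equation}
4wI'(w)=\sum_{k=1}^m\Big[\tr(\rho-\gamma_k\rho\gamma_k)\ln\rho-\tr(\rho_A-\gamma_k\rho_A\gamma_k)\ln\rho_A\Big].
\label{eq:deBruijn}
\end{equation}
Fix $k$, and write $\gamma=\gamma_k$ and $\rho'=\gamma\rho\gamma$. For $0<s<1$, define
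\begin{align}
Q(X,Y)&=\rho'(YX^\dagger)+s\,\rho(X^\dagger Y),\\
q(s)&=\max_X\big\{2\re\,(\rho-\rho')(X^\dagger)-Q(X,X)\big\}.
\label{eq:q}
\end{align}
Let $\rho=\sum_ip_i\ket i\bra i$. Maximizing over the entries $\bra j\gamma X\ket i$ separately gives
\begin{equation}
q(s)=\sum_{i,j}|\bra j\gamma\ket i|^2\,\frac{(p_i-p_j)^2}{p_j+sp_i}.
\end{equation}
Integration yields
\begin{equation}
\int_0^1\frac{q(s)\,ds}{1+s}=\sum_{i,j}|\bra j\gamma\ket i|^2(p_i-p_j)\ln\frac{p_i+p_j}{2p_j}=\tr(\rho-\rho')\ln\rho,
\end{equation}
because the terms with $\ln[(p_i+p_j)/2]$ cancel under $i\leftrightarrow j$. The same identity holds for $\rho_A$ with $q_A(s)$, the maximum in Eq.~\eqref{eq:q} over operators of $A$. Hence
\begin{equation}
4wI'(w)=\sum_{k=1}^m\int_0^1\frac{ds}{1+s}\,\big[q(s)-q_A(s)\big]_{\gamma=\gamma_k},
\label{eq:Iprime}
\end{equation}
and every term is non-negative.

\subsection{Noise contracts odd operators}\label{sec:lemma}

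\begin{lemma}
Let $0<w\le1/3$ and $r=2w/(1-w)$. If $O$ is an odd operator of $A$ and $G=\Phi_z(O)$, then
\begin{equation}
(1+r)\,G^\dagger G+GG^\dagger\preceq r\,\Phi_z(O^\dagger O).
\label{eq:lemma}
\end{equation}
\end{lemma}

\begin{proof}
Write $G=\sum_Ug_U\gamma_U$, and set $G_T=\sum_{U\supseteq T}g_U\gamma_U$, so that $G_\emptyset=G$. For every real $c$,
\begin{equation}
\sum_Tc^{|T|}G_T^\dagger G_T=\sum_{U,U'}\bar g_Ug_{U'}\,(1+c)^{|U\cap U'|}\,\gamma_U^\dagger\gamma_{U'}.
\end{equation}
The monomial $\gamma_U^\dagger\gamma_{U'}$ has degree $|U|+|U'|-2|U\cap U'|$. For $1+c=1/w$, that is $c=2/r$, the right-hand side is therefore $\Phi_z(O^\dagger O)$. For odd $|U|$ and $|U'|$ we have $\gamma_{U'}\gamma_U^\dagger=-(-1)^{|U\cap U'|}\gamma_U^\dagger\gamma_{U'}$. For $c=-2$ the right-hand side is therefore $-GG^\dagger$. Using $r\le1$, we obtain
\begin{equation}
G^\dagger G+GG^\dagger=-\sum_{T\ne\emptyset}(-2)^{|T|}G_T^\dagger G_T
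\preceq r\sum_{T\ne\emptyset}(2/r)^{|T|}G_T^\dagger G_T
=r\big(\Phi_z(O^\dagger O)-G^\dagger G\big).
\end{equation}
\end{proof}

We apply the lemma to the maximizer $X_*$ that defines $q_A(s)$. It is even, because it is unique and the problem is invariant under conjugation by $P_A$. At the maximum,
\begin{equation}
q_A(s)=Q(X_*,X_*)=(\rho-\rho')(X_*^\dagger).
\label{eq:stat}
\end{equation}
Put $O=X_*^\dagger\gamma$, $G=\Phi_z(O)$, $N_1=\|G\psi\|$ and $N_2=\|G^\dagger\psi\|$.

The first expression in Eq.~\eqref{eq:stat} is at least $\rho'(X_*X_*^\dagger)=\rho(O^\dagger O)$. The second equals $\rho([O,\gamma])$. An odd monomial commutes with $\gamma$ if it contains $\gamma$ and anti-commutes with it otherwise, so $\Phi_z([O,\gamma])=z[G,\gamma]$. Hence $q_A(s)\le z(N_1+N_2)$, and the lemma gives
\begin{equation}
(1+r)N_1^2+N_2^2\le rz(N_1+N_2).
\end{equation}
We use $rzN_2-N_2^2\le r^2z^2/4$ and solve for $N_1$. With $r/(1+r)\le2w$ and $r\le1$, the result is
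\begin{equation}
\|G\psi\|\le\frac{rz}{1+r}\cdot\frac{1+\sqrt{2+r}}2\le2\sqrt2\,zw .
\label{eq:Gsmall}
\end{equation}

\subsection{The information supplied by $B$}\label{sec:gain}

Choose a Schmidt decomposition $\psi=\sum_u\sqrt{\lambda_u}\ket u\ket{u'}$ into parity eigenvectors. Complete the $\ket u$ to a basis of parity eigenvectors of $A$, with $\lambda_u=0$ for the added ones. Write $P_A\ket u=\pi_u\ket u$ and $\gamma_{vu}=\bra v\gamma\ket u$. Let $\E$ denote the average over pairs $(u,v)$ with the probabilities $\lambda_u|\gamma_{vu}|^2$, and consider the random variables
\begin{equation}
t=\sqrt{\frac{\min(\lambda_u,\lambda_v)}{\max(\lambda_u,\lambda_v)}},\qquad
Y=\frac t{1+t^2}=\frac{\sqrt{\lambda_u\lambda_v}}{\lambda_u+\lambda_v}.
\end{equation}
Symmetrizing in $u$ and $v$ shows that
\begin{equation}
\E\,Y=F/2,\qquad F:=\sum_{u,v}\sqrt{\lambda_u\lambda_v}\,|\gamma_{vu}|^2 .
\label{eq:F}
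\end{equation}

For a real function $\varphi(t)$ with $\varphi(0)=0$, define an odd operator $R=P_A\otimes\check R$ of $B$ by
\begin{equation}
\bra{u'}\check R\ket{v'}=\pi_v\,\varphi(t)\sqrt{\lambda_u/\lambda_v}\;\gamma_{vu}\qquad(\lambda_u,\lambda_v>0).
\end{equation}
Then $R\psi=\sum_{u,v}\varphi(t)\sqrt{\lambda_u}\,\gamma_{vu}\ket v\ket{u'}$. Reading $\varphi/t$ as $0$ at $t=0$, we have
\begin{equation}
\langle\gamma\psi,R\psi\rangle=\E\,\varphi,\qquad
\|R\psi\|^2=\E\,\varphi^2,\qquad
\|R^\dagger\psi\|^2\le\E\,(\varphi/t)^2 .
\end{equation}

We insert $X_*+X$ into Eq.~\eqref{eq:q}, with $X=2zR^\dagger\gamma$. The operator $R$ anti-commutes with $\gamma$ and commutes with $X_*$. Therefore
\begin{align}
(\rho-\rho')(X^\dagger)&=4z\,\rho(\gamma R)=4w\,\E\,\varphi,\\
Q(X,X)&=4w\big(\|R\psi\|^2+s\|R^\dagger\psi\|^2\big),\\
Q(X_*,X)&=2z(s-1)\,\rho(R^\dagger O)=2z(s-1)\,\langle R\psi,G\psi\rangle.
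\end{align}
Together with Eq.~\eqref{eq:Gsmall}, this gives for $0<w\le1/3$
\begin{equation}
\frac{q(s)-q_A(s)}{4w}\ge2\,\E\,\varphi-\E\,\varphi^2\Big(1+\frac s{t^2}\Big)-2\sqrt2\,w\sqrt{\E\,\varphi^2}.
\end{equation}
For every $\nu>0$ we have $2\sqrt2\,w\sqrt{\E\varphi^2}\le2\nu w^2+\E\varphi^2/\nu$. We set $W=t^2/(t^2+s)$ and choose $\varphi=W\nu/(W+\nu)$, which yields
\begin{equation}
\frac{q(s)-q_A(s)}{4w}\ge\E\,\frac{W\nu}{W+\nu}-2\nu w^2 .
\label{eq:gain}
\end{equation}

\subsection{Integrating over the noise}

Take $\nu=\alpha w^{-5/2}$, with $\alpha>0$ independent of $w$. Then
\begin{equation}
\int_0^\infty\frac{W\nu}{W+\nu}\,dw=C\alpha^{2/5}W^{3/5},\qquad
C=\int_0^\infty\frac{dy}{1+y^{5/2}}=\frac{2\pi/5}{\sin(2\pi/5)}.
\end{equation}
The range $w>1/3$ contributes at most $\int_{1/3}^\infty\nu\,dw=6\alpha/\sqrt3$, while $\int_0^{1/3}2\nu w^2dw=4\alpha/\sqrt3$. Eqs.~\eqref{eq:SI}, \eqref{eq:Iprime} and \eqref{eq:gain} now give $S(\psi_A)\ge\sum_{k\le K}\mathcal T_k$, where
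\begin{equation}
\mathcal T_k=\int_0^1\frac{ds}{1+s}\Big[C\alpha(s)^{2/5}\,\E\,W^{3/5}-\frac{10}{\sqrt3}\,\alpha(s)\Big].
\end{equation}
The function $\alpha(s)$ may be chosen separately for each $k$.

Write $\sigma=\sigma_k$, $\Lambda=\Lambda(\sigma)$ and $L=\ln\sigma^{-2}$. The function
\begin{equation}
\ell(x)=\int_0^1\frac{ds}{(1+s)(x+s)}=\frac1{1-x}\ln\frac{1+x}{2x}
\end{equation}
is continuous and decreasing, with $\ell(1)=1/2\le\Lambda\le\ell(\sigma^2)$. So there is an $x\in[\sigma^2,1]$ with $\ell(x)=\Lambda$. We choose $\alpha(s)=5^{-5/2}\sigma^2/(x+s)$. Since $(x+s)^{2/5}(t^2+s)^{3/5}\le\max(x,t^2)+s$,
\begin{equation}
\mathcal T_k\ge\frac C5\,\sigma^{4/5}\,\E\big[t^{6/5}\ell(\max(x,t^2))\big]-\frac{10}{\sqrt3}\,5^{-5/2}\sigma^2\Lambda.
\label{eq:Tk}
\end{equation}

We claim that for all $t\in[0,1]$
\begin{equation}
t^{6/5}\ell(\max(x,t^2))\ge\sigma^{1/5}\Lambda\,(Y-d\sigma),\qquad
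d=\max_{y\ge0}(y-y^{6/5})=5^5/6^6 .
\label{eq:pointwise}
\end{equation}
If $t^2\le x$, this follows from $t\ge Y$ and the definition of $d$. If $t^2>x$, put $y=\ln t^{-2}\in[0,L]$. The left-hand side is then $Ye^{-y/10}\chi(y)$, with
\begin{equation}
\chi(y)=\coth(y/2)\,\big[y/2+\ln\cosh(y/2)\big].
\end{equation}
It suffices to show that
\begin{equation}
e^{-y/10}\chi(y)\ge\sigma^{1/5}\Lambda=\min\big\{1,\ e^{-L/10}(L-\ln2)\big\}.
\end{equation}
The inequalities $v\coth v\ge1$ and $\ln\cosh v\ge(v/2)\tanh v$ give $\chi(y)\ge1+y/4$. For $y\le16$ this is at least $e^{y/10}$, by convexity and $e^{1.6}<5$. For $16\le y\le L$ we use instead $\chi(y)\ge y-\ln2$, together with the fact that $e^{-y/10}(y-\ln2)$ decreases on this range. This proves Eq.~\eqref{eq:pointwise}.

The constants satisfy $C/5>0.264$ and $Cd/5+(10/\sqrt3)\,5^{-5/2}<0.121$. Eqs.~\eqref{eq:F}, \eqref{eq:Tk} and \eqref{eq:pointwise} therefore give
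\begin{equation}
S(\psi_A)\ge\sum_{k\le K}\sigma_k\Lambda(\sigma_k)\,(0.132\,F_k-0.121\,\sigma_k),
\label{eq:SF}
\end{equation}
where $F_k$ is the value of $F$ for $\gamma=\gamma_k$. Exchanging the parties gives the same inequality with the corresponding quantities $\tilde F_k$ for $\tilde\gamma_k$. Writing $\tilde\gamma_k=P_A\otimes\check\gamma_k$, we have
\begin{equation}
|\langle i\gamma_k\tilde\gamma_k\rangle|\le\sum_{u,v}\sqrt{\lambda_u\lambda_v}\,|\bra v\gamma_k\ket u|\,|\bra{u'}\check\gamma_k\ket{v'}|\le\frac{F_k+\tilde F_k}2 .
\end{equation}
Averaging the two versions of Eq.~\eqref{eq:SF} proves the proposition. \qed

\section{From pure states to the entanglement cost}\label{sec:cost}

\subsection{Proof of Theorem~\ref{thm:main}}

The proposition remains true without the absolute values, and its right-hand side is then linear in the state. Apply it to every member of a decomposition of $\varrho^{\otimes N}$, using the same operators and trial values in each copy. Averaging and dividing by $N$ gives
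\begin{equation}
E_C(\varrho)\ge\sum_k\sigma_k\Lambda(\sigma_k)\big(0.132\,\varrho(i\gamma_k\tilde\gamma_k)-0.121\,\sigma_k\big).
\label{eq:majorana}
\end{equation}
For a pair of modes $a,b$, choose
\begin{equation}
\gamma_1=a+a^\dagger,\quad\gamma_2=i(a^\dagger-a),\quad
\tilde\gamma_1=i(b^\dagger-b),\quad\tilde\gamma_2=-(b+b^\dagger).
\end{equation}
Then
\begin{equation}
i\gamma_1\tilde\gamma_1+i\gamma_2\tilde\gamma_2=2(a^\dagger b+b^\dagger a),
\label{eq:hop}
\end{equation}
so Eq.~\eqref{eq:majorana} implies Eq.~\eqref{eq:linear}. A singular value decomposition of $\Gamma_{AB}$ provides modes with $\langle a_j^\dagger b_l\rangle=\sigma_j\delta_{jl}$. Since $0.528-0.242>2/7$, the first inequality in Eq.~\eqref{eq:main} follows.

For the second inequality, use $\ln(1/p)\le\ln(1/p)/(1-p)\le1+\ln(1/p)$ for both $p$ and $1-p$. With $L=\ln\sigma^{-2}\ge\ln4$, this gives
\begin{equation}
\sigma^2L\le\eta(\sigma)\le\sigma^2(L+2).
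\end{equation}
Moreover $L-\ln2\ge(L+2)/5$ and $e^{L/10}\ge e^{4/5}(L+2)/10\ge(L+2)/5$. Hence $g\ge(2/35)\,\eta\ge\eta/18$, and $g/\eta\to2/7$ as $\sigma\to0$.

For the converse, prepare the state \eqref{eq:pair} on each pair $(a_j,b_j)$ and leave all other modes empty. This pure Gaussian state has the prescribed block $\Gamma_{AB}$, and its cost is $\sum_j\eta(\sigma_j)$. \qed

For the state $(1+it\gamma\tilde\gamma)/4$, one term of Eq.~\eqref{eq:majorana} with $\sigma=t/2$ gives $E_C\ge g(t/2)/2$. Each parity block of this state is a mixture of two pure states with entanglement $\eta(t/2)$, which gives the stated upper bound.

\subsection{Fermionic and qubit conventions}

Let $E_C^{\rm q}$ be the ordinary cost of the Jordan--Wigner image of $\varrho$. Grouping $N$ fermionic copies by party produces the sign
\begin{equation}
\prod_{c<c'}(-1)^{N_{B,c}N_{A,c'}},
\end{equation}
where $N_{A,c}$ and $N_{B,c}$ count the atoms in copy $c$. If the total parity of every copy is definite, this sign is a unitary on $B$ alone. For states of definite parity, therefore, $E_C^{\rm q}=E_C$.

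In general, take any qubit decomposition of $N$ copies and measure the total parity of each copy. This leaves the average state unchanged. It can be done locally with one Bell pair per copy: each party adds its parity to its half of the pair and measures that half. The average entanglement thus grows by at most $N\ln2$, and the outcome is an admissible fermionic decomposition. Hence $E_C^{\rm q}\ge E_C-\ln2$.

\section{Thermal states}\label{sec:thermal}

\subsection{Currents across the cut}

We have $P_AHP_A=H-2V\ne H$. The relative entropy therefore satisfies
\begin{equation}
0<D(\varrho_\beta\|P_A\varrho_\beta P_A)=-2\beta\langle V\rangle=4n\kappa\bar\sigma .
\end{equation}
So $\bar\sigma>0$, and Eq.~\eqref{eq:bonds} proves part (i) of Theorem~\ref{thm:thermal}.

For part (iii), we use the standard convergence of the nested commutator series for bounded finite-range interactions \cite{BR}. For a local operator $O$ it gives
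\begin{equation}
e^{-\beta H}Oe^{\beta H}=O-\beta[H,O]+O(\beta^2)
\end{equation}
in norm, uniformly in the volume. We combine this with the identity $\langle OO'\rangle=\langle O'e^{-\beta H}Oe^{\beta H}\rangle$.

A non-trivial even Majorana monomial can be written as $\gamma O'$, with $O'$ anti-commuting with $\gamma$. Its expectation value equals its own negative up to $O(\beta)$, so it is $O(\beta)$. Thus local expectation values differ by $O(\beta)$ from those of the normalized trace $\tau$. For a cut bond it follows that
\begin{equation}
2\langle a^\dagger b\rangle=-\beta\,\tau\big(b\,[H,a^\dagger]\big)+O(\beta^2)=\beta J/2+O(\beta^2).
\end{equation}
Hence $\bar\sigma=(\kappa/4)(1+O(\beta))$, uniformly in the volume. As $\beta\to0$, the ratio $g(\bar\sigma)/(\kappa^2\ln\kappa^{-2})$ tends to $1/56$. Eq.~\eqref{eq:bonds} now proves part (iii).

\subsection{The upper bound}

Let $H_0=H_A+H_B$ and $Z_0=\tr e^{-\beta H_0}$. For complex $\zeta$, define
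\begin{equation}
\Psi(\zeta)=e^{-\beta(H_0+\zeta V)/2}.
\end{equation}
We view $\Psi(\zeta)$ as a vector in the tensor product of the Hilbert--Schmidt spaces of $A$ and $B$. Let $\osn{\cdot}_p$ be the $p$-norm of its Schmidt coefficients.

After normalization, $\Psi(1)$ purifies $\varrho_\beta$. Measuring the two purifying systems in their occupation bases decomposes $\varrho_\beta$ into pure states of definite parity. These measurements are local, so $E_C\le E_F\le S_\Psi$, where $S_\Psi$ is the entanglement entropy of the purification. We bound $S_\Psi$ by interpolating between two norms. The first estimate below is of the type that gives an area law linear in $\beta$ in Ref.~\cite{Renyi}.

By Eq.~\eqref{eq:hop}, $V=-(J/2)\sum_{k=1}^{2n}v_k$ with $v_k=i\gamma_k\tilde\gamma_k$. The $v_k$ commute, and each is a tensor product of two unitaries. Every term of the Dyson series of $\Psi(\zeta)$ in the $v_k$ is therefore a product operator. By H\"older's inequality, its Hilbert--Schmidt norm is at most $\sqrt{Z_0}$. Summing the series gives
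\begin{equation}
\osn{\Psi(\zeta)}_1\le\sqrt{Z_0}\;e^{n\kappa|\zeta|/2}.
\label{eq:norm1}
\end{equation}

Next, Bernstein's inequality $\tr e^Xe^{X^\dagger}\le\tr e^{X+X^\dagger}$ \cite{Bernstein} and the Golden--Thompson inequality give
\begin{equation}
\osn{\Psi(\zeta)}_2^2\le Z_0\;\omega\Big(\prod_k(\cosh y+v_k\sinh y)\Big),\qquad y=\tfrac12\kappa\re\zeta,
\end{equation}
where $\omega=e^{-\beta H_0}/Z_0$ is a product of even states. Only products of an even number of the $v_k$ contribute.

We now use the fermionic partial transpose \cite{SSR}. Reversing the order of the Majorana operators of $A$ maps $\omega$ to another product state $\omega'$. It multiplies a monomial of even degree $l$ in $A$ by $i^l$. The expectation value above thus equals
\begin{equation}
\omega'\Big(\prod_k(\cosh y+iv_k\sinh y)\Big),
\end{equation}
whose modulus is at most $(\cosh2y)^n$. Hence
\begin{equation}
\osn{\Psi(\zeta)}_2\le\sqrt{Z_0}\;e^{n\kappa^2|\zeta|^2/4}.
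\label{eq:norm2}
\end{equation}
Since $\omega(V)=0$, the Peierls--Bogoliubov inequality also gives $\osn{\Psi(1)}_2\ge\sqrt{Z_0}$.

Finally, apply the three-lines theorem for Schatten norms \cite{RS} to the function
\begin{equation}
\xi\mapsto\Psi\big(e^{(1-\xi)/2}\kappa^\xi\big),\qquad0\le\re\xi\le1 .
\end{equation}
We use Eq.~\eqref{eq:norm2} on $\re\xi=0$, where $|\zeta|=\sqrt e$, and Eq.~\eqref{eq:norm1} on $\re\xi=1$, where $|\zeta|=\kappa$. Both bounds are at most $\sqrt{Z_0}\exp(en\kappa^2/4)$. The argument of $\Psi$ equals $1$ at $\xi=\theta:=1/\ln(e/\kappa^2)$. So the same bound holds for $\osn{\Psi(1)}_p$ with $1/p=(1+\theta)/2$. The entropy $S_\Psi$ is at most the R\'enyi entropy of order $p/2<1$, and therefore
\begin{equation}
S_\Psi\le\frac2\theta\,\ln\frac{\osn{\Psi(1)}_p}{\osn{\Psi(1)}_2}\le\frac e2\,n\kappa^2\ln\frac e{\kappa^2}.
\end{equation}
This proves part (ii). \qed

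\end{document}
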